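\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,mathtools}
\usepackage{hyperref}
\usepackage[noabbrev,nameinlink,capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\im}{\operatorname{im}}
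\newcommand{\lev}{\operatorname{lev}}

\title{A topological classification of the Julia sets of hyperbolic exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When an exponential map $e^z+\kappa$ has an attracting fixed point, its Julia set is a Cantor bouquet, a space that Aarts and Oversteegen showed to be unique.
For longer attracting cycles, some hairs of the bouquet are tied together at their endpoints.
We classify all of these Julia sets up to homeomorphism by a finite invariant, computed from the intermediate external address of the map.
We evaluate the invariant on two infinite families, describe the orbits of the homeomorphism groups, and find homeomorphic Julia sets whose embeddings in the plane are inequivalent.
\end{abstract}

\section*{Introduction}

\subsection*{Bouquets with tied hairs and their classification}

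The exponential maps $f(z)=e^z+\kappa$ form the simplest family of transcendental entire functions.
Such a map is \textbf{hyperbolic} if it has an attracting cycle, and the length of this cycle is its \textbf{period}.
In period one, the Julia set $J(f)$ is a union of uncountably many disjoint curves, called \textbf{hairs}, each of which joins an endpoint to infinity.
Aarts and Oversteegen \cite{AO93} proved that it is a straight brush, and that all straight brushes are homeomorphic by homeomorphisms of the plane.
Their description was extended to entire functions of finite order and disjoint type in \cite{BJR12}.

In higher periods, several hairs may share their endpoint.
Bhattacharjee and Devaney \cite{BD00} described how this depends on the kneading sequence of $f$.
Models of the Julia set were built in \cite{BDDJM01} and by Rempe \cite{Rem06}, who presented all of them as quotients of a single brush.
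He also proved that the escaping sets of any two hyperbolic exponential maps are homeomorphic.
These works leave open which of the Julia sets are homeomorphic, and the purpose of this paper is to settle that problem.

For hyperbolic quadratic polynomials, the corresponding problem was recently solved by Duchesne and Tarocchi \cite{DT26}, by studying how circles and cut points are arranged in the Julia set.
An exponential Julia set as above contains no circle and has uncountably many connected components, each of which is a star made of finitely many hairs.
What distinguishes two such sets is the way in which stars accumulate on one another.
For instance, stars with five hairs may converge to a star with two hairs by dividing their hairs as $1+4$ or as $2+3$.

We number the hairs of a star and define its \textbf{type} recursively.
The type records the number of hairs, the types of the stars that accumulate on at least two of these hairs simultaneously, and the way in which their hairs are distributed (\cref{def.type}).
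Let $\T(f)$ be the set of types of stars with at least two hairs.
The combinatorics of $f$ is encoded by a finite word, its \textbf{intermediate external address} (\cref{sub.model}).

\begin{introtheorem}[\cref{thm.main}]
\label{intro.main}
Let $f$ and $g$ be hyperbolic exponential maps.
The Julia sets $J(f)$ and $J(g)$ are homeomorphic if and only if $\T(f)=\T(g)$.

The set $\T(f)$ is finite and can be read from a finite diagram built from the intermediate external address of $f$.
In particular, one can decide from the two addresses whether $J(f)$ and $J(g)$ are homeomorphic, and each period contains only finitely many homeomorphism types.
\end{introtheorem}

The main tool is a uniqueness theorem for an abstract class of spaces, which we call tied bouquets.
It is proved by a back-and-forth argument.
Our types adapt to finite-to-one maps the idea behind Pierce's zero-dimensional spaces of finite type \cite{Pie72}.
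The control of the lengths of hairs follows the uniqueness proofs for the Lelek fan and the straight brush \cite{Cha89,BO90,AO93}.
Finiteness of $\T(f)$ rests on the factorization of infinite words by Ramsey's theorem, which goes back to B\"uchi \cite{Buc62}.

\subsection*{Consequences of the classification}

We first show that a single space accounts for most maps of each period $n\geq3$.
The hypothesis below holds as soon as the finite entries of the address differ pairwise by at least $2$.

\begin{introtheorem}[\cref{thm.generic}]
\label{intro.generic}
All hyperbolic exponential maps of period at least $3$ whose kneading sequence has pairwise distinct entries have homeomorphic Julia sets.
\end{introtheorem}

At the other extreme are the \textbf{satellites}.
They have the combinatorics produced from period one by successive bifurcations with angles $p_1/q_1,\dots,p_k/q_k$ (\cref{def.satellite}).
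Every sequence of angles occurs (\cref{sec.existence}).

\begin{introtheorem}[\cref{thm.satellites}]
\label{intro.satellites}
Two satellites with angles $(p_l/q_l)_{l\leq k}$ and $(\tilde p_l/\tilde q_l)_{l\leq\tilde k}$ have homeomorphic Julia sets if and only if $k=\tilde k$, $q_l=\tilde q_l$ for all $l$, and $\tilde p_l\in\{p_l,q_l-p_l\}$ for all $l\geq2$.
\end{introtheorem}

Thus the angles $(1/2,1/5)$ and $(1/2,2/5)$ give different spaces.
This rigidity is absent in the quadratic family, where only the denominators of successive bifurcations matter \cite[Theorem J]{DT26}.
The last two theorems also show that periods $1$, $2$ and $3$ contain respectively one, one and two homeomorphism types (\cref{cor.small}).

Types also describe the action of the homeomorphism group.

\begin{introtheorem}[\cref{cor.orbits,cor.local}]
\label{intro.group}
Let $f$ be a hyperbolic exponential map.
Two stars with numbered hairs lie in the same orbit of $\Homeo(J(f))$ if and only if they have the same type, and this group has finitely many orbits on $J(f)$.
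If $f$ is a satellite, the stabilizer of a star permutes its ends as a cyclic, dihedral or full symmetric group.
\end{introtheorem}

Finally, the uniqueness of the planar embedding found in \cite{AO93} fails in higher periods.

\begin{introcorollary}[\cref{cor.ambient}]
\label{intro.ambient}
There are two hyperbolic exponential maps whose Julia sets are homeomorphic, although no homeomorphism of the plane maps one onto the other.
\end{introcorollary}

We do not classify the Julia sets up to homeomorphisms of the plane.

\section{Tied bouquets}
\label{sec.bouquets}

In this section we define tied bouquets and classify them.
No dynamics is involved.
We write $[q]=\{1,\dots,q\}$.

\subsection{Ties and their types}

Let $\rho\colon K\to\Sigma$ be a continuous surjection between Cantor sets whose fibers $F_x=\rho^{-1}(x)$ have bounded finite cardinality.
A point $x\in\Sigma$ is a \textbf{tie} if $|F_x|\geq2$.
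A \textbf{frame} of $x$ is a bijection $e\colon[q]\to F_x$, and $q$ is its \textbf{size}.

Let $e$ be a frame of $x$ of size $q$ and let $\varphi\colon[q']\to[q]$ be a map.
A sequence of frames $e_i$ of size $q'$, of points $x_i\neq x$, \textbf{converges to $e$ along $\varphi$} if $e_i(j)\to e(\varphi(j))$ for all $j$.

\begin{definition}
\label{def.type}
For a frame $e$ of size $q$, set $\tau_0(e)=q$.
Let $\tau_{m+1}(e)$ consist of $q$ and of the set of pairs $(t,\varphi)$ such that $\varphi$ is non-constant and some sequence of frames with $\tau_m(e_i)=t$ converges to $e$ along $\varphi$.
The \textbf{type} of $e$ is the sequence $\tau(e)=(\tau_m(e))_{m\geq0}$.
We denote by $\T(\rho)$ the set of types of frames of ties.
\end{definition}

All frames of size one have the same type, which we call \textbf{trivial}.
Let $\Acc(e)$ be the set of pairs $(\tau,\varphi)$ such that $\varphi$ is non-constant and some sequence of frames of type $\tau$ converges to $e$ along $\varphi$.

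\begin{lemma}
\label{lem.acc}
Assume that $\T(\rho)$ and $\T(\rho')$ are finite, and let $e$ and $e'$ be frames for $\rho$ and $\rho'$.
Then $\tau(e)=\tau(e')$ if and only if $e$ and $e'$ have the same size and $\Acc(e)=\Acc(e')$.
\end{lemma}

\begin{proof}
Sizes are bounded, so each $\tau_m$ takes finitely many values.
By induction and by passing to subsequences, $\tau_{m+1}$ determines $\tau_m$.
Hence some $\tau_m$ distinguishes all the types of $\rho$ and $\rho'$, and then $\tau_{m+1}(e)$ determines $\Acc(e)$.
Conversely, every sequence of frames has a subsequence of constant type, so the size and $\Acc(e)$ determine every $\tau_m(e)$.
\end{proof}

\subsection{Definition of tied bouquets}

Let $R$ be the set of pairs $(c,c')$ of distinct points of $K$ that lie in the same fiber.

\begin{definition}
\label{def.bouquet}
A \textbf{tied bouquet} is a pair $(\rho,b)$, where $\rho$ is as above and the \textbf{height} $b\colon K\to\R\cup\{+\infty\}$ is lower semicontinuous, such that:
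\begin{enumerate}
\item[(B1)] The function $(c,c')\mapsto b(c)$ is finite and continuous on $R$.
\item[(B2)] If $(c_i,c_i')\in R$ converges to a point of the diagonal, then $b(c_i)-b(c_i')\to0$.
\item[(B3)] The set $\T(\rho)$ is finite.
\item[(B4)] For every non-empty clopen $U\subseteq K$, the number $\min_Ub$ is finite.
For all $t\geq\min_Ub$ and $\delta>0$, every type in $\T(\rho)$, as well as the trivial type, is the type of a frame $e$ with values in $U$ such that $|b(e(j))-t|<\delta$ for all $j$.
\end{enumerate}
Its \textbf{space} $B(\rho,b)$ is the quotient of
\[ Y=\{(c,t)\in K\times\R\mid t\geq b(c)\} \]
that identifies $(c,b(c))$ with $(c',b(c'))$ for all $(c,c')\in R$.
We denote the quotient map by $\Pi$.
\end{definition}

By (B1), (B2) and compactness, $|b(c)-b(c')|$ is bounded on $R$.
The same conditions then show that the identification extends to a closed equivalence relation on the one-point compactification of $Y$.
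So $B(\rho,b)$ is locally compact and metrizable, and $\Pi$ is proper.

The \textbf{hair} of a point $c$ of finite height is $\Pi(\{c\}\times[b(c),\infty))$, and $\Pi(c,b(c))$ is its \textbf{tip}.
The hairs of the points of a fiber $F_x$ form a star.
Since $\Sigma$ is totally disconnected, these stars are the connected components of $B(\rho,b)$.
The ends of the star over $x$ correspond to the points of $F_x$.

\subsection{Topological invariance of types}

A homeomorphism $H\colon B(\rho,b)\to B(\rho',b')$ maps components to components and their ends to ends.
It therefore induces a bijection $H_*$ between the sets of points of finite height, which maps fibers to fibers.

\begin{proposition}
\label{prop.invariance}
We have $\tau(H_*\circ e)=\tau(e)$ for every frame $e$ of finite height.
In particular, $\T(\rho)=\T(\rho')$.
\end{proposition}

\begin{proof}
We first show that $H_*c_i\to H_*c$ whenever $c_i\to c$ and the heights $b(c_i)$ are bounded by some $t_0$.
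The points $H\Pi(c_i,t_0)$ and $H\Pi(c,t_0)$ lie in a compact set.
So there is $t_1$ that bounds $b'$ on the fibers of $H_*c$ and of all the $H_*c_i$.
By properness, there is $t_2\geq t_0$ such that $H\Pi(\{t\geq t_2\})$ avoids $\Pi'(\{t\leq t_1\})$.
The ray $H\Pi(\{c_i\}\times[t_2,\infty))$ then avoids the tip of its star, so it lies in the hair of $H_*c_i$.
The same holds for $c$.
Thus
\[ \Pi'(H_*c_i,t_i')=H\Pi(c_i,t_2)\longrightarrow H\Pi(c,t_2)=\Pi'(H_*c,t') \]
for suitable $t_i'$ and $t'$.
The limit is not a tip, so it has a single preimage under the proper map $\Pi'$.
Hence $H_*c_i\to H_*c$.

Now let $e_i$ converge to $e$ along a non-constant $\varphi$.
For each $j$ there is $j'$ with $\varphi(j')\neq\varphi(j)$, so $b(e_i(j))$ is bounded by (B1).
Therefore $H_*\circ e_i$ converges to $H_*\circ e$ along $\varphi$.
The same applies to $H^{-1}$, and induction on $m$ gives $\tau_m(H_*\circ e)=\tau_m(e)$.
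\end{proof}

\subsection{Tiles}

We fix a metric on $K$.

\begin{definition}
A \textbf{tile} consists of a clopen set $V\subseteq\Sigma$ (its \textbf{base}), a partition of $\rho^{-1}(V)$ into clopen sets $U_1,\dots,U_q$ (its \textbf{parts}), and a frame $e$ of size $q$ and finite height with $e(i)\in U_i$ (its \textbf{center}).
The \textbf{position} of a frame $\hat e$ of a point of $V$ is the map $\varphi$ such that $\hat e(j)\in U_{\varphi(j)}$.
The tile is \textbf{$\delta$-flat} if:
\begin{enumerate}
\item[(T1)] $b\geq b(e(i))-\delta$ on $U_i$, for all $i$.
\item[(T2)] $|b(c)-b(c')|\leq\delta$ whenever $(c,c')\in R$ and $c,c'$ lie in the same part.
\item[(T3)] If $\hat e$ frames a point of $V$ other than the one framed by $e$, and its position $\varphi$ is non-constant, then $(\tau(\hat e),\varphi)\in\Acc(e)$ and $|b(\hat e(j))-b(e(\varphi(j)))|\leq\delta$ for all $j$.
\end{enumerate}
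A \textbf{subdivision} of a tile $T$ is a finite family of tiles whose bases partition the base of $T$ and each of whose parts lies in a part of $T$.
\end{definition}

A $\delta$-flat tile remains $\delta$-flat if we remove from its base a clopen set that avoids the center.

\begin{lemma}
\label{lem.tiles}
Let $\delta>0$.
\begin{enumerate}
\item Every frame of finite height is the center of $\delta$-flat tiles with arbitrarily small parts.
\item Every tile $T$ has a subdivision into $\delta$-flat tiles with parts of diameter less than $\delta$, one of which has the same center as $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $e$ be a frame of $x$, and choose disjoint clopen neighborhoods $N_i$ of the points $e(i)$.
For a small clopen neighborhood $V$ of $x$, the sets $U_i=N_i\cap\rho^{-1}(V)$ partition $\rho^{-1}(V)$, and they shrink to the points $e(i)$ as $V$ shrinks to $x$.
For small $V$, condition (T1) holds by lower semicontinuity and (T2) holds by (B2).
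If (T3) failed for arbitrarily small $V$, then by (B3) it would fail for a sequence of frames of constant type converging to $e$ along a non-constant map.
This contradicts either the definition of $\Acc(e)$ or (B1).

2. For each point $x$ of the base we choose a clopen neighborhood $V_x$ in the base.
If $x$ is a tie or is framed by the center $e$ of $T$, we take the base of a $\delta$-flat tile centered at a frame of $x$, which is $e$ in the second case.
Otherwise $F_x$ is a singleton, and we choose $V_x$ so that the single part $\rho^{-1}(V_x)$ satisfies (T2).
In both cases we take the parts to have diameter less than $\delta$ and to lie in parts of $T$.

Extract a finite subcover that includes the neighborhood of the point framed by $e$.
Shrink it to a clopen partition in which each chosen point $x$ stays in its own set.
Sets of the first kind are still bases of $\delta$-flat tiles.
Over a set of the second kind, (B4) provides a frame of size one whose height is within $\delta$ of the minimum, and we take it as the center.
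Condition (T3) is then vacuous.
\end{proof}

\subsection{Uniqueness of tied bouquets}

Let $(\rho,b)$ and $(\rho',b')$ be tied bouquets with $\T(\rho)=\T(\rho')$.
Two tiles, one in each bouquet, are \textbf{matched} if their centers $e$ and $e'$ have the same type.
Their $i$-th parts then \textbf{correspond}, and the \textbf{offset} of this pair of parts is $b'(e'(i))-b(e(i))$.

\begin{lemma}
\label{lem.step}
Let $T$ and $T'$ be matched $\delta$-flat tiles with centers $e$ and $e'$, and let $0<\eta\leq\delta$.
There are subdivisions $T_0,\dots,T_N$ of $T$ and $T_0',\dots,T_N'$ of $T'$, with $T_j$ and $T_j'$ matched, such that:
\begin{enumerate}
\item Every $T_j$ is $\eta$-flat, with parts of diameter less than $\eta$.
\item The tiles $T_j'$ with $j\geq1$ are $\eta$-flat, and $T_0'$ is obtained from $T'$ by shrinking its base. The centers of $T_0$ and $T_0'$ are $e$ and $e'$.
\item Corresponding parts of $T_j$ and $T_j'$ lie in corresponding parts of $T$ and $T'$, and the two offsets differ by at most $3\delta$.
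\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide $T$ by \cref{lem.tiles}, with $T_0$ centered at $e$.
For $j\geq1$, let $e_j$ be the center of $T_j$ and let $\varphi_j$ be its position in $T$.
We claim that infinitely many fibers in $T'$ carry a frame $e_j'$ of type $\tau(e_j)$ and position $\varphi_j$ that satisfies the bound on offsets.

Assume first that $\varphi_j$ is non-constant.
By (T3) and \cref{lem.acc}, we have $(\tau(e_j),\varphi_j)\in\Acc(e)=\Acc(e')$.
So infinitely many fibers in $T'$ carry a frame of this type and position.
By (T3) for $T$ and $T'$, the offsets change by at most $2\delta$.

Assume now that $\varphi_j$ is constant, with value $i$.
Let $d=b(e_j(1))-b(e(i))$, so that $d\geq-\delta$ by (T1), and let $t=b'(e'(i))+\max(d,0)$.
Apply (B4) to the $i$-th part of $T'$ and to the numbers in $(t,t+\delta)$.
We obtain infinitely many fibers in this part with a frame $e_j'$ of type $\tau(e_j)$ whose heights are within $\delta$ of $t$.
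For each $l$, the difference between the new and the old offset is
\[ \bigl(b'(e_j'(l))-t\bigr)+\bigl(\max(d,0)-d\bigr)+\bigl(b(e_j(1))-b(e_j(l))\bigr). \]
Each term has absolute value at most $\delta$, the last one by (T2).
This proves the claim.

Choose the frames $e_j'$ in pairwise distinct fibers, different from that of $e'$.
By \cref{lem.tiles}, they are the centers of $\eta$-flat tiles $T_j'$ that are pairwise disjoint, avoid $e'$, and have their parts inside parts of $T'$.
Let $T_0'$ be what remains of $T'$.
\end{proof}

\begin{theorem}
\label{thm.uniqueness}
Let $(\rho,b)$ and $(\rho',b')$ be tied bouquets with $\T(\rho)=\T(\rho')$, and let $e$ and $e'$ be frames of finite height and of the same type.
There are a homeomorphism $\Phi\colon K\to K'$ that maps fibers onto fibers and a continuous function $r\colon K\to\R$ such that
\[ \Phi\circ e=e'\quad\text{and}\quad b'\circ\Phi=b+r. \]
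The map $(c,t)\mapsto(\Phi(c),t+r(c))$ induces a homeomorphism $B(\rho,b)\to B(\rho',b')$.
\end{theorem}

\begin{proof}
Take small $1$-flat tiles centered at $e$ and $e'$.
Make their complements into tiles with one part, using centers of size one given by (B4).
Heights are bounded below and their differences are bounded on $R$ and $R'$, so all four tiles are $\delta_0$-flat for some $\delta_0\geq1$.
Set $\delta_m=2^{-m}\delta_0$.

Suppose that both bouquets are partitioned into $\delta_m$-flat tiles, matched in pairs.
Apply \cref{lem.step} to every pair, with $\delta=\delta_m$ and $\eta=\delta_{m+1}$.
Apply it again to every resulting pair, with the same constants and with the two bouquets exchanged.
Now all tiles on both sides are $\delta_{m+1}$-flat and have parts of diameter less than $\delta_{m+1}$.
Offsets have changed by at most $6\delta_m$, and the previous centers are still centers of matched tiles.

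The parts form refining clopen partitions of $K$ and $K'$ with mesh tending to zero, and their correspondence respects inclusions.
It therefore defines a homeomorphism $\Phi$, which satisfies $\Phi\circ e=e'$.
The base of a tile is the union of the images of its parts, and these images have a common point.
So the diameters of the bases also tend to zero.
Two points thus lie in the same fiber exactly when they lie in a common tile at every stage, and $\Phi$ maps fibers onto fibers.

The offsets at stage $m$ define a locally constant function on $K$.
These functions converge uniformly to a continuous function $r$.
Let $c\in K$, let $U^m$ be the part that contains $c$ at stage $m$, and let $c^m$ be the point of the center that lies in $U^m$.
By (T1), $b(c^m)$ is within $\delta_m$ of $\min_{U^m}b$, which tends to $b(c)$ by lower semicontinuity.
The same holds in $K'$, so $b'(\Phi(c))=b(c)+r(c)$.
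Hence $(c,t)\mapsto(\Phi(c),t+r(c))$ is a homeomorphism $Y\to Y'$ that respects the identifications.
\end{proof}

\begin{corollary}
\label{cor.classification}
Two tied bouquets have homeomorphic spaces if and only if they have the same set of types.
\end{corollary}

\begin{proof}
Combine \cref{prop.invariance} with \cref{thm.uniqueness}, applied to frames of size one.
\end{proof}

\begin{corollary}
\label{cor.orbits}
Let $B=B(\rho,b)$.
Two frames of finite height lie in the same orbit of $\Homeo(B)$ if and only if they have the same type.
Moreover, $\Homeo(B)$ has finitely many orbits on $B$.
\end{corollary}

\begin{proof}
The first claim follows from \cref{prop.invariance} and \cref{thm.uniqueness}.
The homeomorphisms given by that theorem map hairs to hairs and tips to tips.
It remains to see that any two points $\Pi(c,t_1)$ and $\Pi(c,t_2)$ with $t_1,t_2>b(c)$ lie in the same orbit.

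Let $\psi$ be a compactly supported homeomorphism of $\R$ that fixes $b(c)$ and maps $t_1$ to $t_2$.
Then $(\rho,\psi\circ b)$ is a tied bouquet, and $(c',t)\mapsto(c',\psi(t))$ induces a homeomorphism $B\to B(\rho,\psi\circ b)$.
\Cref{thm.uniqueness} gives a homeomorphism back to $B$ with $\Phi(c)=c$, and hence with $r(c)=0$.
The composition maps $\Pi(c,t_1)$ to $\Pi(c,t_2)$.
\end{proof}

\section{Exponential Julia sets as tied bouquets}
\label{sec.julia}

In this section we check that the Julia set of a hyperbolic exponential map is the space of a tied bouquet, and we compute its types.

\subsection{Addresses and the model of the Julia set}
\label{sub.model}

We refer to \cite[Sections 2 and 3]{RS08} for the combinatorial notions recalled here.
An \textbf{external address} is a sequence $c=c_1c_2\ldots\in\Z^\N$, and $\sigma$ denotes the shift.
An \textbf{intermediate external address} of length $n$ is a word $s=s_1\dots s_{n-1}\infty$ with $s_1,\dots,s_{n-2}\in\Z$ and $s_{n-1}\in\Z+\frac12$.
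A hyperbolic exponential map of period $n$ has an intermediate external address of length $n$, and every intermediate external address occurs in this way \cite{Sch03,DFJ02}.

Let $K$ be the union of $\Z^\N$ and of the words $w(+\infty)$ and $w(-\infty)$, where $w$ runs over the finite words on $\Z$.
With the topology of the lexicographic order, $K$ is a Cantor set, and it induces the product topology on $\Z^\N$.
The \textbf{cylinder} $wK$ is a clopen interval.
We view the intermediate address $w(j+\frac12)\infty$ as the \textbf{cut} between the consecutive points $wj(+\infty)$ and $w(j+1)(-\infty)$.
We view $\infty$ as the cut between $+\infty$ and $-\infty$, which makes $K$ circularly ordered.

Fix an intermediate address $s$ of length $n$.
For $u\in\Z$, define $L_u\colon K\to K$ by
\[ L_u(c)=\begin{cases}uc&\text{if }c>s,\\(u+1)c&\text{if }c<s,\end{cases} \]
where we agree that $c>s$ for all $c$ if $s=\infty$.
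The map $L_u$ preserves the circular order and is a homeomorphism onto a clopen interval $S_u$, called a \textbf{sector}.
For $n\geq2$, this is the interval between the cuts $us$ and $(u+1)s$.
The sectors partition $K\setminus\{\pm\infty\}$.
For a word $v=v_1\dots v_m$, we set $L_v=L_{v_1}\circ\dots\circ L_{v_m}$.

The \textbf{itinerary} of $c\in\Z^\N$ is the sequence $\rho(c)=u_1u_2\dots$ such that $\sigma^{j-1}c\in S_{u_j}$.
Every other point of $K$ is of the form $L_v(\pm\infty)$, and we give it the itinerary $v(\pm\infty)$.
This defines a map $\rho\colon K\to\Sigma$, where $\Sigma$ is a second copy of $K$.
The preimage of the cylinder $v\Sigma$ is $L_v(K)$.
The preimage of a basic neighborhood of $v(\pm\infty)$ is the image under $L_v$ of a clopen interval ending at $\pm\infty$.
So $\rho$ is a continuous surjection, and all ties belong to $\Z^\N$.

The map $L_v$ is a homeomorphism onto a clopen union of fibers, and it maps $F_x$ onto $F_{vx}$.
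Therefore \emph{$L_v$ preserves types}.

The only input from complex dynamics, besides the existence statement above, is Rempe's model.
Let $\overline X$ be the set of points of $\Z^\N\times[0,\infty)$ all of whose iterates under
\[ (c,t)\longmapsto(\sigma c,\ e^t-1-2\pi|c_2|) \]
have non-negative second coordinate.
It has the form $\{(c,t)\mid t\geq t_c\}$, with $t_c\in[0,\infty]$.

\begin{theorem}[{\cite[Corollary 9.3]{Rem06}}]
\label{thm.rempe}
Let $f$ be a hyperbolic exponential map with intermediate external address $s$.
Then $J(f)$ is homeomorphic to the quotient of $\overline X$ that identifies $(c,t_c)$ with $(c',t_{c'})$ whenever $c$ and $c'$ have the same itinerary.
\end{theorem}

Let $G(t)=\log(1+t)$.
For a word $w$ of length $m$, set
\[ G_w(t)=G\Bigl(2\pi|w_1|+G\bigl(2\pi|w_2|+\dots+G(2\pi|w_m|+t)\dots\bigr)\Bigr). \]
Since $G$ is increasing and subadditive,
\begin{equation}
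\label{eq.contraction}
|G_w(t)-G_w(t')|\leq G^m(|t-t'|),
\end{equation}
and the iterates $G^m(t)$ decrease to $0$ for every $t\geq0$.

Define $b(c)=\sup_mG_{c_1\dots c_m}(0)$ for $c\in\Z^\N$, and $b=+\infty$ on the rest of $K$.
The function $b$ is a supremum of continuous functions $K\to[0,\infty]$, so it is lower semicontinuous.
We have $b(wc)=G_w(b(c))$ and $t_c=b(\sigma c)$.
Thus $(c,t)\mapsto(c,G(2\pi|c_1|+t))$ is a homeomorphism from $\overline X$ to $\{(c,t)\mid t\geq b(c)\}$, and \cref{thm.rempe} says that
\[ J(f)\cong B(\rho,b). \]
We write $\T(f)=\T(\rho)$.

\subsection{A finite description of the fibers}

Let $o_a=\sigma^{a-1}s$ for $a\in[n]$, so that $o_1=s$ and $o_n=\infty$.
For $a<n$, the cut $o_a$ lies inside a sector $S_{\nu_a}$, meaning between two of its points.
The word $\nu_1\dots\nu_{n-1}$ is the \textbf{kneading sequence}, and $\A$ denotes the set of its letters.

The cuts $o_a$ divide $K$ into clopen intervals $I_1,\dots,I_n$.
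Each $I_i$ lies on one side of $s$, so $L_u(I_i)=jI_i$ for some $j\in\{u,u+1\}$.
If a cut $o_a$ were inside the interval $jI_i$, then $o_{a+1}$ would be inside $I_i$.
Hence there is a map $\lambda_u\colon[n]\to[n]$ such that
\[ L_u(I_i)\subseteq I_{\lambda_u(i)}. \]
If $u\notin\A$, then no $o_a$ is inside $S_u$ and $\lambda_u$ is constant.
We set $\lambda_v=\lambda_{v_1}\circ\dots\circ\lambda_{v_m}$.
Observe that $L_v(I_i)$ lies in a cylinder of length $|v|$.

\begin{lemma}
\label{lem.fibers}
Let $x=u_1u_2\ldots\in\Z^\N$.
To $c\in F_x$ associate the sequence $(i_j)_{j\geq0}$ such that $\sigma^jc\in I_{i_j}$.
This is a bijection from $F_x$ to the set of sequences that satisfy $i_{j-1}=\lambda_{u_j}(i_j)$ for all $j\geq1$.
Consequently:
\begin{enumerate}
\item If $x$ is a concatenation of non-empty words $w$ with $|\im\lambda_w|\leq q$, then $|F_x|\leq q$. In particular, $|F_x|\leq n$.
\item The $j$-th entries of two points of $F_x$ differ by at most $1$.
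\item If $c,c'\in F_x$ differ in one of their first $m$ entries, then $u_j\in\A$ for all $j>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a sequence $(i_j)$ as in the statement, the compact sets $L_{u_1\dots u_j}(I_{i_j})$ are nested and lie in cylinders of increasing length.
Their intersection is a single point, which proves the bijection.

If two sequences agree at the index $j$, then they agree at all smaller indices and the two points have the same first $j$ entries.
So distinct sequences differ at all large indices, which gives 1.
In 3, the two sequences differ at every index $j\geq m$, so $\lambda_{u_j}$ is non-constant for $j>m$.
Finally, $c_j\in\{u_j,u_j+1\}$, which gives 2.
\end{proof}

\begin{proposition}
\label{prop.axioms}
The pair $(\rho,b)$ satisfies (B1), (B2) and (B4).
\end{proposition}

\begin{proof}
(B1). On addresses whose entries are at most $D$ in absolute value, $b$ is bounded by the positive solution of $t=G(2\pi D+t)$.
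So $b$ is finite on the fibers of ties, by \cref{lem.fibers}.
Let $(c^i,c'^i)\to(c,c')$ in $R$, and let $c$ and $c'$ differ at the $m$-th entry.
For large $i$, so do $c^i$ and $c'^i$.
By \cref{lem.fibers}, the entries of $c$ and $c^i$ after the $m$-th one are then uniformly bounded.
As $c^i$ and $c$ have longer and longer common prefixes, \eqref{eq.contraction} gives $b(c^i)\to b(c)$.

(B2). Let $D_0>0$ solve $D_0=G(2\pi+D_0)$.
By \cref{lem.fibers} and induction on the length of prefixes, $|b(c)-b(c')|\leq D_0$ on $R$.
Let $(c^i,c'^i)\in R$ converge to $(c,c)$.
If $c\in\Z^\N$, the two addresses have longer and longer common prefixes, and we conclude by \eqref{eq.contraction}.
If $c=w(\pm\infty)$, both addresses eventually begin with $w$, and their next entries tend to infinity in absolute value.
Their heights are then $G_w(G(y_i))$ and $G_w(G(y_i'))$, with $y_i\to\infty$ and $|y_i-y_i'|\leq2\pi+D_0$.
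The difference tends to $0$.

(B4). A non-empty clopen set $U$ contains bounded addresses, so $\min_Ub<\infty$.
Let $t\geq\min_Ub$ and $\delta>0$, and choose $c\in U$ with $b(c)\leq t$.
Let $e$ be a frame of the required type and of finite height.
For the trivial type, we can take the fiber of a constant itinerary whose letter is not in $\A$.
Fix an integer $N_0>\max(\A\cup\{0\})$.

Let $N\geq N_0$ and let $w$ be any word.
The cut $s$ is not inside the interval $wS_N$, since otherwise some $o_a$ would be inside $S_N$.
So $wS_N$ lies on one side of $s$, and on this interval the addition of a first letter agrees with some $L_u$.
By induction on $|w|$, the map $c'\mapsto wL_N(c')$ equals $L_v$ for some word $v$.
Hence $e_N(j)=wL_N(e(j))$ defines a frame of type $\tau(e)$.

The numbers $b(L_N(e(j)))$ tend to infinity with $N$.
There is a constant $D$ that bounds their values for $N=N_0$, their increments from $N$ to $N+1$, and their differences for distinct $j$.
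Take $w=c_1\dots c_m$, with $m$ so large that $wK\subseteq U$ and $G^m(D)<\delta/2$.
We have $G_w(0)\leq b(c)\leq t$.
By \eqref{eq.contraction}, the sequence $b(e_N(1))$ starts below $t+\delta/2$, has increments less than $\delta/2$ and tends to infinity.
So one of its terms is within $\delta/2$ of $t$, and all heights of the corresponding frame are within $\delta$ of $t$.
\end{proof}

\subsection{The diagram of an address}

Let $M$ be the finite monoid generated by the maps $\lambda_u$ with $u\in\A$.

\begin{definition}
\label{def.diagram}
Let $w$ be a non-empty word on $\A$ such that $\varepsilon=\lambda_w$ is idempotent and non-constant.
Its \textbf{profile} is the pair $(\varepsilon,E(w))$, where
\[ E(w)=\{(\varepsilon\lambda_v,u)\mid u\text{ is a letter and }vu\text{ is a prefix of }w\}\subseteq M\times\A. \]
An \textbf{arrow} from a profile $(\varepsilon',E')$ to a profile $(\varepsilon,E)$ is a non-constant map $\psi\colon\im\varepsilon'\to\im\varepsilon$ of the form
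\[ \psi=\mu\lambda_{u'}\mu'|_{\im\varepsilon'},\qquad(\mu,u)\in E,\quad u'\in\A\setminus\{u\},\quad\mu'\in M. \]
The \textbf{diagram} of $s$ is the finite set of profiles together with these arrows.
\end{definition}

A frame of a profile $P=(\varepsilon,E)$ is a bijection $\gamma\colon[q]\to\im\varepsilon$.
We set $\tau_0(P,\gamma)=q$ and
\[ \tau_{m+1}(P,\gamma)=\Bigl(q,\bigl\{(\tau_m(P',\gamma'),\gamma^{-1}\psi\gamma')\bigm|\psi\colon P'\to P\text{ an arrow, }\gamma'\text{ a frame of }P'\bigr\}\Bigr). \]

\begin{proposition}
\label{prop.diagram}
The set $\T(\rho)$ consists of the sequences $(\tau_m(P,\gamma))_m$, where $(P,\gamma)$ runs over the framed profiles.
In particular, it is finite.
\end{proposition}

\begin{proof}
Let $x=u_1u_2\dots$ be a tie.
Color each pair $i<j$ with $\lambda_{u_{i+1}\dots u_j}$.
Ramsey's theorem gives a factorization $x=w_0w_1w_2\dots$ in which all $\lambda_{w_i}$ with $i\geq1$ are equal to one idempotent $\varepsilon$.
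By \cref{lem.fibers}, there is a bijection $e_x\colon\im\varepsilon\to F_x$ such that
\[ e_x(a)\in L_{w_0\dots w_i}(I_a)\quad\text{for all }i\geq0. \]
In particular $\varepsilon$ is non-constant, so the words $w_i$ with $i\geq1$ are words on $\A$.
We have $E(w_iw_{i+1})=E(w_i)\cup E(w_{i+1})$.
After enlarging $w_0$ and grouping consecutive factors, we may thus assume that all $w_i$ with $i\geq1$ have the same profile $P=(\varepsilon,E)$.
We call this a factorization of profile $P$.
Every profile arises, from a periodic tie $w^\infty$.

Let $y\neq x$ be a tie that begins with $w_0w_1$.
Then $y=w_0\dots w_ivu'z$, where $i\geq1$, the word $vu$ is a prefix of $w_{i+1}$, and $u'\neq u$.
The tie $z$ has a factorization $w_0'w_1'\dots$ of some profile $P'=(\varepsilon',E')$, and enlarging its first factor gives a factorization of $y$ of the same profile.
For $a\in\im\varepsilon'$ we have $e_z(a)\in I_{\lambda_{w_0'}(a)}$, and so
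\[ e_y(a)\in L_{w_0\dots w_{i-1}}(I_{\psi(a)}),\qquad\text{where }\psi=\varepsilon\lambda_v\lambda_{u'}\lambda_{w_0'}|_{\im\varepsilon'}. \]
This set contains $e_x(\psi(a))$ and shrinks to that point as $i\to\infty$.
If $\psi$ is non-constant, then $u'$ and the letters of $w_0'$ belong to $\A$, and $\psi$ is an arrow $P'\to P$.

Hence every sequence of frames that converges to $e_x\gamma$ along a non-constant map $\varphi$ has a subsequence of the form $e_y\gamma'$, with $P'$, $\gamma'$ and the arrow $\psi$ fixed and with $\varphi=\gamma^{-1}\psi\gamma'$.
Conversely, every arrow into $P$ is obtained for arbitrarily large $i$, because $E(w_{i+1})=E$ and $w_0'$ may be any word.
By induction on $m$, we get $\tau_m(e_x\gamma)=\tau_m(P,\gamma)$ for every tie $x$ and every factorization of $x$.
\end{proof}

\begin{theorem}
\label{thm.main}
The Julia set of a hyperbolic exponential map $f$ is homeomorphic to the space of a tied bouquet with set of types $\T(f)$.
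Two such Julia sets $J(f)$ and $J(g)$ are homeomorphic if and only if $\T(f)=\T(g)$, and this can be decided from the intermediate external addresses.
Each period contains finitely many homeomorphism types.
\end{theorem}

\begin{proof}
The first two claims follow from \cref{thm.rempe}, \cref{prop.axioms,prop.diagram} and \cref{cor.classification}.

The maps $\lambda_u$ are computed by comparing finitely many finite words.
Fix a non-constant idempotent $\varepsilon\in M$, and use it to define $E(w)$ for all words $w$ on $\A$.
The pair $(\lambda_w,E(w))$ takes finitely many values, and its value at $wu$ is determined by $u$ and its value at $w$.
So a finite search lists all profiles, and then all arrows.

Consider the finite set of framed profiles of the two addresses.
Its partition by $\tau_{m+1}$ refines its partition by $\tau_m$ and is computed from it.
Once two consecutive partitions agree, so do all later ones.
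Then $\T(f)=\T(g)$ exactly when every class meets both diagrams.

Finally, the diagram only depends on a family of fewer than $n$ maps $[n]\to[n]$.
\end{proof}

\begin{remark}
Rempe observes after \cite[Corollary 9.3]{Rem06} that his model remains valid for parabolic parameters.
Since we use nothing else about $J(f)$, the classification extends to them.
\end{remark}

\section{Two explicit families}
\label{sec.families}

In this section $n\geq2$.
We compute types by following the cuts $o_a$ forward along an itinerary.

\subsection{The dynamics of cuts}

Define $\theta_u\colon[n]\to[n]$ by
\[ \theta_u(a)=\begin{cases}a+1&\text{if }a<n\text{ and }\nu_a=u,\\1&\text{otherwise,}\end{cases} \]
and set $\theta_v=\theta_{v_m}\circ\dots\circ\theta_{v_1}$ for $v=v_1\dots v_m$.
For $a\neq a'$, let $K(a,a')$ be the clopen arc of $K$ that goes from $o_a$ to $o_{a'}$ in the positive direction.

The fiber of a tie $x$ divides the circular order into $|F_x|$ open arcs, the \textbf{branches} of $x$.
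We say that $x$ \textbf{separates} $a$ and $a'$ if $o_a$ and $o_{a'}$ lie in distinct branches, that is, if $F_x$ meets both $K(a,a')$ and $K(a',a)$.
The fiber of any other tie lies in a single branch of $x$.
Indeed, distinct sectors are disjoint intervals and the maps $L_v$ preserve the circular order.
By \cref{lem.fibers}, every tie has a shift that separates two indices.

\begin{lemma}
\label{lem.cuts}
Let $v$ be a word and let $a\neq a'$.
\begin{enumerate}
\item If $\theta_v(a)\neq\theta_v(a')$, then $L_v^{-1}(K(a,a'))=K(\theta_v(a),\theta_v(a'))$. Otherwise this preimage is empty or equal to $K$.
\item A sequence $x\in\Z^\N$ is a tie that separates $a$ and $a'$ if and only if $\theta_w(a)\neq\theta_w(a')$ for every prefix $w$ of $x$.
\item We have $|\im\lambda_v|\leq|\im\theta_v|$.
\item If $x$ is a tie, $L_v$ maps the branch of $x$ containing $o_{\theta_v(a)}$ into the branch of $vx$ containing $o_a$.
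\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove 1 and 4 for a letter $u$.
The map $L_u$ opens the circle at $o_1=s$ and lays it in order on the interval $S_u$.
If $\nu_a=u$, then $o_a$ is the image of the cut $o_{a+1}$.
Otherwise $o_a$ is not inside $S_u$, so it lies in the gap created by opening the circle at $o_1$.
This gives 1 and 4.

Statement 2 follows from 1, because $F_x$ is the decreasing intersection of the compact sets $L_w(K)$.
By 1, the map $L_v$ sends each of the arcs determined by the cuts $o_a$ with $a\in\im\theta_v$ into a single interval $I_i$, which gives 3.
\end{proof}

\subsection{Kneading sequences with distinct entries}

\begin{theorem}
\label{thm.generic}
All hyperbolic exponential maps with $n\geq3$ and with $\nu_1,\dots,\nu_{n-1}$ pairwise distinct have homeomorphic Julia sets.
\end{theorem}

\begin{proof}
Each $\theta_u$ takes at most one value other than $1$.
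By \cref{lem.cuts,lem.fibers}, fibers have at most two points.
The letter $\nu_1$ sends every pair $\{1,a\}$ to $\{1,2\}$, and $\nu_2$ sends $\{1,2\}$ to $\{1,3\}$.
In particular, $\nu_1^\infty$ is a tie.

Let $x$ be a tie.
Up to a shift, which does not change types, $x$ separates a pair $\{1,a\}$.
Every prefix $v$ of $x$ sends this pair to a pair of the same form.
So $v\nu_1^\infty$ and $v\nu_1\nu_2\nu_1^\infty$ both separate $1$ and $a$, and one of them differs from $x$.
As $v$ gets longer, we obtain frames that converge to a given frame of $x$ along either bijection of $[2]$.
By induction on $m$, the value of $\tau_m$ is the same for all frames of ties of all these maps.
We conclude by \cref{thm.main}.
\end{proof}

\subsection{The ties of a satellite}

Let $q_1,\dots,q_k\geq2$ with $k\geq1$, and set $n_0=1$, $n_l=q_1\cdots q_l$ and $n=n_k$.
An integer $a$ has \textbf{level} $\lev(a)=l$ if $n_{l-1}\mid a$ and $n_l\nmid a$.
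Multiples of $n$ have level $k+1$.
Let
\[ P_l=\{1+in_{l-1}\mid0\leq i<q_l\}. \]

\begin{definition}
\label{def.satellite}
An address of length $n$, or a map with this address, is a \textbf{satellite} if there are integers $d_1,\dots,d_k$ with $d_l\neq d_{l+1}$ such that $\nu_a=d_{\lev(a)}$ for all $a<n$.
Its \textbf{angles} are the fractions $p_l/q_l$, where $o_{1+n_{l-1}}$ comes $p_l$ places after $o_1$ in the circular order of the cuts indexed by $P_l$, with $0<p_l<q_l$.
\end{definition}

The terminology comes from the bifurcations of hyperbolic components described in \cite[Section 6]{RS08}, but we only use the definition.
Fix a satellite, and set
\[ V_l=\nu_1\dots\nu_{n_l-1},\qquad W_l=V_{l-1}d_l,\qquad\alpha_l=W_l^\infty. \]
The word $V_0$ is empty, and $V_l=W_l^{q_l-1}V_{l-1}$.
The $t$-th letter of $\alpha_l$ is $d_{\min(\lev(t),l)}$.

\begin{lemma}
\label{lem.alpha}
The cuts indexed by $P_l$ divide $K$ into $q_l$ arcs, each of which contains exactly one point of $F_{\alpha_l}$.
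For some power $w$ of $W_l$, the iterates of $L_w$ converge uniformly on each arc to this point.
Moreover, $p_l$ and $q_l$ are coprime, and every rotation of the circularly ordered set $F_{\alpha_l}$ preserves the types of its frames.
\end{lemma}

\begin{proof}
If $a\equiv1\pmod{n_{l-1}}$, then $\theta_{V_{l-1}}(a)=a+n_{l-1}-1$.
So $\theta_{W_l}(a)$ is either $a+n_{l-1}$ or $1$, and the second case requires $n_l\mid a+n_{l-1}-1$.
In both cases $\theta_{W_l}(a)\equiv a+n_{l-1}\pmod{n_l}$.
Since $n_l=n$ or $\nu_{n_l}=d_{l+1}\neq d_l$, the map $\theta_{W_l}$ permutes $P_l$ cyclically.

We claim that $\theta_{W_l}(a)=1$ whenever $a\not\equiv1\pmod{n_{l-1}}$.
This is vacuous for $l=1$.
Assume it for some $l<k$, and let $a\not\equiv1\pmod{n_l}$.
If $a\equiv1\pmod{n_{l-1}}$, then $\theta_{V_l}(a)\equiv a-1\pmod{n_l}$.
Otherwise $\theta_{W_l}(a)=1$, and $\theta_{V_l}(a)=(q_l-1)n_{l-1}$.
In both cases $\theta_{V_l}(a)$ has level $l$, so the letter $d_{l+1}$ sends it to $1$.
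This proves the claim.

Every index thus reaches $1$ under iteration of $\theta_{W_l}$.
For some power $w$ of $W_l$, the map $\theta_w$ is therefore a retraction onto $P_l$.
By \cref{lem.cuts}, $L_w$ maps each of the $q_l$ arcs into itself, so each arc meets $F_{\alpha_l}=\bigcap_mL_w^m(K)$.
By \cref{lem.cuts,lem.fibers}, this fiber has at most $q_l$ points.
The first two statements follow.

The preimages of the $q_l$ arcs under $L_{W_l}$ are non-empty unions of these arcs, and they partition $K$.
So each preimage is a single arc.
Hence $\theta_{W_l}$ acts on the cuts indexed by $P_l$ as a rotation, by $p_l$ places.
As it is a $q_l$-cycle, $p_l$ and $q_l$ are coprime, and $L_{W_l}$ generates all rotations of $F_{\alpha_l}$.
\end{proof}

The \textbf{level} of a pair of distinct indices $a,a'$ is $\lev(a-a')$.
If $\theta_u(a)\neq\theta_u(a')$, then one of the following happens, up to exchanging $a$ and $a'$.
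\begin{enumerate}
\item[(i)] Both indices increase by $1$ modulo $n$. The level of the pair does not change.
\item[(ii)] Both indices are less than $n$, and $\nu_a=u\neq\nu_{a'}$. Then $a$ and $a'$ have distinct levels, and they become $a+1$ and $1$. The level of the pair changes from $\min(\lev(a),\lev(a'))$ to $\lev(a)$.
\end{enumerate}
So the level of a pair never decreases.
If it is equal to $l$ both before and after the letter $u$, then
\begin{equation}
\label{eq.forced}
\text{both indices increase by $1$ modulo $n_l$, and }u=d_{\min(\lev(a),l)}=d_{\min(\lev(a'),l)}.
\end{equation}
Indeed, in case (i) either both indices have the same level less than $l$, or both have level at least $l$ and one has level exactly $l$.
In case (ii) we have $\lev(a)=l<\lev(a')$.

\begin{lemma}
\label{lem.all.ties}
Every tie is of the form $v\alpha_l$.
\end{lemma}

\begin{proof}
Some shift of the tie separates a pair of indices.
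The level of the images of this pair is eventually equal to a constant $l$.
By \eqref{eq.forced}, the remaining letters form a shift of $\alpha_l$.
\end{proof}

\begin{lemma}
\label{lem.jump}
Let $a,a'\in P_l$ be distinct.
If $l=k$, then $\alpha_l$ is the only tie that separates them.
If $l<k$, the other ties that separate them are exactly the sequences $z=vz'$ such that
\[ v=W_l^iV_{l-1}d_{l+1}\ \text{ for some }i\geq0,\qquad\{\theta_v(a),\theta_v(a')\}=\{1,1+n_l\}, \]
and $z'$ separates $1$ and $1+n_l$.
Each of $a$ and $a'$ is sent to $1+n_l$ by some such $v$.
If $\theta_v(a)=1+n_l$, then $F_z$ lies in the branch of $\alpha_l$ that contains $o_a$.
\end{lemma}

\begin{proof}
Let $z\neq\alpha_l$ separate $a$ and $a'$.
As long as $z$ agrees with $\alpha_l$, the pair stays in $[n_l]$ and has level $l$.
By \eqref{eq.forced}, its level increases at the first letter where $z$ and $\alpha_l$ disagree.
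We are then in case (ii), and the index that advances has level greater than $l$.
This index must be $n_l$.
So $l<k$, the letter is $d_{l+1}$, the preceding word is of the form $W_l^iV_{l-1}$, and the pair becomes $\{1,1+n_l\}$.
The converse follows from \cref{lem.cuts}.

Since $\theta_{W_l}$ permutes $P_l$ cyclically, each of the two indices is sent to $n_l$ by some word $W_l^iV_{l-1}$.
The other index then has level $l$, so $d_{l+1}$ sends it to $1$.

Assume that $a$ is sent to $n_l$.
The cut $o_{n_l}$ and the fiber of $d_{l+1}z'$ lie in the sector $S_{d_{l+1}}$, which is disjoint from the fiber of $d_l\alpha_l$.
So they lie in the same branch of $d_l\alpha_l$.
We conclude by statement 4 of \cref{lem.cuts}, applied to the word $W_l^iV_{l-1}$.
\end{proof}

By \cref{lem.cuts,lem.jump} and downward induction on $l$, we obtain the following description.
\begin{quote}
$(\ast)$ A tie that separates $1$ and $1+n_{l-1}$ is either $\alpha_l$, with $p_l$ points in $K(1,1+n_{l-1})$, or of the form $v\alpha_j$ with $j>l$, with $p_j$ or $q_j-p_j$ points in this arc.
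All of these possibilities occur.
\end{quote}

\begin{proposition}
\label{prop.acc.satellite}
Let $e$ be a frame of $\alpha_l$.
The set $\Acc(e)$ consists of the pairs $(\tau(\hat e),\varphi)$ with the following properties.
\begin{enumerate}
\item $\hat e$ is a frame of $\alpha_j$ for some $j>l$.
\item The map $e\varphi\hat e^{-1}$ sends $m$ circularly consecutive points of $F_{\alpha_j}$ to a point $c^-\in F_{\alpha_l}$, and the other points to the successor $c^+$ of $c^-$ in $F_{\alpha_l}$.
\item $m=p_j$ if $j=l+1$, and $m\in\{p_j,q_j-p_j\}$ if $j>l+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be as in \cref{lem.alpha}.
A sequence of ties that converges to $\alpha_l$ and differs from it can be written $w^{N_i}z_i$, with $N_i\to\infty$ and $z_i\neq\alpha_l$.
By that lemma, the image under $L_w^{N_i}$ of a point $c\in F_{z_i}$ is close to the point of $F_{\alpha_l}$ that lies in the same arc as $c$.
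Conversely, every tie $z\neq\alpha_l$ gives the sequence $w^Nz$.
So it suffices to describe the ties $z\neq\alpha_l$ whose fibers meet at least two of the $q_l$ arcs.

The fiber of such a $z$ lies in one branch of $\alpha_l$, going from a point $c^-$ to its successor $c^+$.
This branch contains exactly one cut $o_a$ with $a\in P_l$, and $z$ separates $a$ from any other index $a'\in P_l$.
The points of $F_z$ in $K(a',a)$ are attracted to $c^-$, and the others to $c^+$.
By \cref{lem.jump}, we have $z=vz'$ with $\theta_v(a)=1+n_l$ and $\theta_v(a')=1$.
So the number of points attracted to $c^-$ is the number of points of $F_{z'}$ in $K(1,1+n_l)$.

By the same lemma, every branch and every $z'$ that separates $1$ and $1+n_l$ occur.
We conclude by $(\ast)$ for $l+1$, since the maps $L_v$ preserve types and circular orders.
Any $m$ consecutive points can be used, because rotations of $F_{\alpha_j}$ preserve types.
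\end{proof}

\subsection{Classification of satellites}

\begin{theorem}
\label{thm.satellites}
Two satellites with angles $(p_l/q_l)_{l\leq k}$ and $(\tilde p_l/\tilde q_l)_{l\leq\tilde k}$ have homeomorphic Julia sets if and only if $k=\tilde k$, $q_l=\tilde q_l$ for all $l$, and $\tilde p_l\in\{p_l,q_l-p_l\}$ for all $l\geq2$.
\end{theorem}

\begin{proof}
By \cref{lem.acc}, the set $\Acc(e)$ only depends on the type of $e$.
Say that this type has \textbf{depth} $0$ if $\Acc(e)$ is empty.
Otherwise, let its depth be one more than the largest depth of a type that appears in $\Acc(e)$.
By \cref{prop.acc.satellite}, the frames of $\alpha_l$ have depth $k-l$, and by \cref{lem.all.ties} they realize all types of ties.

So the set of types determines $k$, and it determines $q_l$ as the size of the types of depth $k-l$.
For $l\geq2$, take $e$ of depth $k-l+1$ and $(\tau,\varphi)\in\Acc(e)$ with $\tau$ of depth $k-l$.
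The two non-empty fibers of $\varphi$ have cardinalities $p_l$ and $q_l-p_l$.
By \cref{thm.main}, the conditions are necessary.

Conversely, assume that they hold.
Choose bijections $g_l\colon F_{\alpha_l}\to\tilde F_{\tilde\alpha_l}$ that preserve the circular order if $l=k$ or $\tilde p_{l+1}=p_{l+1}$, and reverse it otherwise.
We show by downward induction on $l$ that $\tau(g_l\circ e)=\tau(e)$ for every frame $e$ of $\alpha_l$.
The maps $g_j$ with $j>l$ preserve types and send consecutive points to consecutive points.
If $g_l$ reverses the order, it exchanges the roles of $c^-$ and $c^+$, which replaces $m$ by $q_j-m$.
In both cases \cref{prop.acc.satellite} gives $\Acc(g_l\circ e)=\Acc(e)$, and \cref{lem.acc} completes the induction.
The two maps thus have the same types, and \cref{thm.main} applies.
\end{proof}

\subsection{Consequences of the computations}

\begin{corollary}
\label{cor.small}
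The Julia sets of hyperbolic exponential maps of periods $1$, $2$ and $3$ fall into one, one and two homeomorphism types, respectively.
\end{corollary}

\begin{proof}
In period $1$ there are no ties.
In period $2$, every map is a satellite with angle $1/2$.
In period $3$, either $\nu_1=\nu_2$ and the map is a satellite with $k=1$ and $q_1=3$, or \cref{thm.generic} applies.
The addresses $0\frac12\infty$ and $0\frac52\infty$ realize the two cases.
Stars with three hairs occur in the first case only.
\end{proof}

\begin{corollary}
\label{cor.local}
Let $f$ be a satellite.
The stabilizer in $\Homeo(J(f))$ of the star over $v\alpha_l$ acts on the $q_l$ ends of this star as the full symmetric group if $l=k$ or $q_l=2$.
Otherwise, it acts as the dihedral group if $q_{l+1}=2$ and as the cyclic group of rotations if $q_{l+1}\geq3$.
\end{corollary}

\begin{proof}
By \cref{cor.orbits}, the permutations that occur are those that preserve the type of a frame.
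They include the rotations, by \cref{lem.alpha}, and all permutations if $l=k$.
Let $l<k$ and $q_l\geq3$.
By \cref{prop.acc.satellite}, a permutation that preserves the type maps consecutive points to consecutive points, so it is a rotation or a reflection.
A reflection preserves the type exactly when $p_{l+1}=q_{l+1}-p_{l+1}$, that is, when $q_{l+1}=2$.
\end{proof}

\begin{corollary}
\label{cor.ambient}
Satellites with angles $(1/3,1/3,1/3)$ and $(1/3,1/3,2/3)$ have homeomorphic Julia sets, but no homeomorphism of the plane maps one of these sets onto the other.
\end{corollary}

\begin{proof}
Such satellites exist by \cref{prop.existence}, and their Julia sets are homeomorphic by \cref{thm.satellites}.
In the model of \cref{thm.rempe}, hairs are the dynamic rays together with their landing points.
Their circular order at infinity is that of their addresses \cite[Section 2]{RS08}.
So if a homeomorphism $H$ between the Julia sets extends to the plane, then $H_*$ either preserves or reverses the circular order.

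The map $H_*$ preserves types, and hence depths.
If it preserves the circular order, then it preserves successors in every fiber, and \cref{prop.acc.satellite} gives $\tilde p_2=p_2$ and $\tilde p_3=p_3$.
If it reverses the order, the same proposition gives $\tilde p_2=3-p_2$ and $\tilde p_3=3-p_3$.
Both conclusions are false.
\end{proof}

\begin{question}
Is there a finite invariant that classifies the Julia sets of hyperbolic exponential maps up to homeomorphisms of the plane?
\end{question}

\appendix

\section{Existence of satellites with prescribed angles}
\label{sec.existence}

For completeness, we construct the satellite addresses directly.
Each of them is the address of a hyperbolic map, as recalled in \cref{sub.model}.

\begin{proposition}
\label{prop.existence}
For all pairs of coprime integers $0<p_l<q_l$, with $l\in[k]$, there is a satellite address with angles $p_1/q_1,\dots,p_k/q_k$.
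\end{proposition}

\begin{proof}
Set $\nu_a=\lev(a)$ for $a<n$.
Write each $a\in[n]$ as $1+\sum_l(r_l-1)n_{l-1}$ with $r_l\in[q_l]$.
The \textbf{key} of $a$ is the sequence of residues $r_lp_l$ modulo $q_l$, taken in $[q_l]$.
Order $[n]$ by the lexicographic order $\prec$ of the keys.

An index has level $l$ exactly when the first $l-1$ entries of its key are maximal and the $l$-th is not.
So $n$ is the largest index, and $\nu_a<\nu_{a'}$ implies $a\prec a'$.
If $a$ has level $l$, the key of $a+1$ is obtained by replacing the first $l-1$ entries with $p_1,\dots,p_{l-1}$ and adding $p_l$ to the $l$-th entry.
The key of $1$ is $(p_1,\dots,p_k)$.
Hence, as $a$ increases through the indices of level $l$, the indices $a+1$ appear in the circular order of $([n],\prec)$ read from $1$.

For $a<n$, define
\[ s_a=\begin{cases}\nu_a&\text{if }1\prec a+1\prec n,\\\nu_a+\frac12&\text{if }a+1=n,\\\nu_a+1&\text{if }a+1\prec1.\end{cases} \]
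By the previous paragraph, for $a,a'<n$ we have $a\prec a'$ if and only if $s_a<s_{a'}$, or $s_a=s_{a'}$ and $a+1\prec a'+1$.
Let $s=s_1\dots s_{n-1}\infty$.
Downward induction on $\max(a,a')$ shows that $o_a<o_{a'}$ if and only if $a\prec a'$.
The definition of $s_a$ then places the cut $o_a=s_ao_{a+1}$ inside $S_{\nu_a}$.
So $s$ is a satellite with $d_l=l$.

The keys of the indices in $P_l$ differ only in their $l$-th entry.
This entry is $p_l$ for the index $1$, and $2p_l$ modulo $q_l$ for the index $1+n_{l-1}$.
Thus the $l$-th angle is $p_l/q_l$.
\end{proof}

\end{document}
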